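\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\title[Templates and Fibred Alternating Links]{Lorenz-like Templates in the Complements of Fibred Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{G} R. W. Ghrist proved that every flow transverse to the fibration of
the figure-eight knot has all knots and links among its closed orbits. Ghrist
and E. Kin \cite{GK} took up the problem of deciding which fibred links share
this property, and established it for certain symmetric families, including the
fibred two-bridge knots that are not torus knots. Here we solve the problem for
all alternating links. A fibred alternating link has the property if and only if
it is not a connected sum of $(2,k)$ torus links. The mechanism is a negatively
twisted Lorenz-like template whose untwisted strip circles the link itself.
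\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flows, Fibrations and Templates}

A template is a branched surface with a semi-flow. Birman and Williams \cite{BW}
obtained templates from hyperbolic flows by collapsing the stable direction,
which does not change the links formed by closed orbits. We need only the
simplest ones.

\begin{defi}
The {\em Lorenz-like template} $L(m,n)$ of \cite{S} is the Lorenz template with
$m$ half twists added to its strip $X$ and $n$ half twists added to its strip
$Y$. Signs are chosen so that the crossings at the branch line are positive.
Its mirror image is written $\tilde{L}(m,n)$.

The {\em twist} of an unknotted closed orbit is the signed number of half twists
in its local unstable manifold.
\end{defi}

In $L(0,n)$ the orbit with word $X^kY$ is an unknot with $k$ positive crossings,
so its twist is $n+2k$. This exchange of writhe for twist also underlies
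\cite[Theorem 1]{S}. Sullivan showed in the same paper that $L(0,n)$ contains
composite knots when $n<0$. Ghrist then proved much more \cite{G,GHS}:
\begin{center}
{\em If $n<0$, every link is a union of closed orbits of $L(0,n)$.}
\end{center}

\begin{defi}
Let $K\subset S^3$ be an oriented fibred link with exterior $E$. A {\em
transverse flow} is a flow on $E$ that is tangent to $\partial E$ and transverse
to the fibres. Following \cite{GK}, we call $K$ {\em universally fibred} if every
transverse flow has closed orbits forming every knot and link type.
\end{defi}

Birman and Williams \cite{BW} asked which knots a fibration forces on its
transverse flows. For the figure-eight knot, Sullivan \cite{S2} found orbits with
arbitrarily many prime factors, and Ghrist \cite{G} found all links. Ghrist and
Kin \cite{GK} treated closures of the braids
$(\sigma_1^{\pm1}\cdots\sigma_N^{\pm1})^m$ in which both signs occur. They proved
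these universally fibred for $m=2$, which covers the fibred two-bridge knots other
than torus knots, for all large $m$, and for all $m>1$ when four consecutive
signs alternate. Their templates are constructed by branched coverings, and so
depend on the symmetry of the braid. The following theorem assumes no symmetry.

\begin{thm}\label{main}
A fibred alternating link is universally fibred if and only if it is not a
connected sum of $(2,k)$ torus links.
\end{thm}

The unknot counts as the empty sum. In particular every hyperbolic fibred
alternating knot is universally fibred.

Section 2 gives a criterion that applies to any pseudo-Anosov monodromy, and
Section 3 verifies it for alternating links. The idea of producing a universal
template from unknotted orbits with opposite twists comes from
\cite[Corollary 3.2.17]{GHS} and \cite{GK}. Here the untwisted orbit is a
meridian of $K$, and the template is located from the action of the monodromy on
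the circle at infinity, without computing a train track.

\subsection{Alternating Links and Their Monodromy}

Take a reduced, connected, alternating diagram of $K$. Seifert's algorithm gives
a surface $F$ made of discs and bands. Bands on the same side of a Seifert circle
have the same crossing sign, and bands on opposite sides have opposite signs.

\begin{defi}
A {\em column} is the set of all bands joining a given pair of discs. A {\em gap}
of a column is an arc $Z$ of one of its two Seifert circles between consecutive
bands of the column. In the direction of $K$, the gap runs from a band $Z^-$ to a
band $Z^+$. It begins at the corner $p(Z)$ and ends at the corner $q(Z)$. It is
{\em empty} if no band is attached along it.

Gaps $Z$, $Z'$ of different columns on one disc {\em interleave} if the bands
$Z^\pm$ separate the bands $Z'^\pm$. Two columns with interleaving gaps are
{\em linked}.
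\end{defi}

Linked columns lie on opposite sides of their common circle. We use the following
known results.

\begin{enumerate}
\item[(A1)] $K$ is fibred if and only if the graph with a vertex for each disc
and an edge for each column is a tree. In that case $F$ is the fibre
\cite{Mu,Fu}, and since the diagram is reduced every column has at least two bands.
\item[(A2)] The prime summands of $K$ are visible in the diagram, and a prime
alternating link that is not a $(2,k)$ torus link is hyperbolic \cite{Me}. The
monodromy of a hyperbolic fibred link is freely isotopic to a pseudo-Anosov map
\cite{T}.
\item[(A3)] The monodromy of a Murasugi sum of two fibre surfaces is the product
of their monodromies. The order is determined by the sides on which the summands
lie \cite{Ga}.
\end{enumerate}

Suppose $K$ is fibred. For a column $e$, let $F_e$ be the union of its bands and
its two discs, with each nonempty gap cut off along a chord. This is the fibre of
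a $(2,k)$ torus link. It has a symmetry that exchanges the discs and takes each
band to the next, moving $\partial F_e$ forward by one step. Outside a collar of
$\partial F_e$, the monodromy $\rho_e$ of $F_e$ is this symmetry or its inverse,
according to the crossing sign. Across the collar it turns back to the identity.
We call $e$ {\em positive} in the first case and {\em negative} in the second.

The surfaces $F_e$ of one sign can be taken disjoint. Let $h_+$ and $h_-$ be the
products of the $\rho_e$ over the positive and the negative columns. Then $h_+$
is a product of Dehn twists of one handedness, and $h_-$ of the other.

The surface $F$ is a Murasugi sum of the $F_e$ along its discs. Moving a disc
from above the plane of the diagram to below it exchanges the sides on which its
positive and negative columns lie. We can therefore choose these sides
consistently at all the discs, and (A3) then gives the monodromy as
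\[
h=h_+\circ h_- .
\]

\section{Knots in a Pseudo-Anosov Flow}

In this section $K$ is any fibred link whose monodromy $h$ is freely isotopic to
a pseudo-Anosov map $\varphi$, with dilatation $\lambda$. We use the model of
$\varphi$ in which each boundary circle of $F$ is a blown-up point, and regard its
suspension as a flow on $E$.

Stable and unstable prongs alternate around each boundary circle and divide a
neighbourhood of it into {\em sectors}. A sector has flat coordinates $x,y\ge0$,
in which the unstable prong is $y=0$ and the stable prong is $x=0$. We call a
sector {\em meridional} if $\varphi$ preserves it and the closed orbits in
$\partial E$ at the feet of its prongs are meridians of $K$. In such a sector
$\varphi(x,y)=(\lambda x,y/\lambda)$. It is {\em positive} if the orientation of
$K$ leads across it from the stable prong to the unstable prong, and {\em
negative} otherwise.

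When two sectors share a prong, we treat it as two parallel prongs, one just
inside each sector.

\begin{defi}\label{circuit}
A {\em circuit} is a cyclic sequence of distinct meridional sectors
$Q_1,\dots,Q_r$, together with points $\alpha_1,\dots,\alpha_r$, as follows. The
point $\alpha_i$ lies in some fibre, where the unstable prong of $Q_i$ crosses the
stable prong of $Q_{i+1}$. Let $u_i$ and $s_i$ be the initial segments of these
prongs, in that fibre, that end at $\alpha_i$. We require that neither $s_i$ nor
any of its forward images under the flow meets any $u_j$, except that $s_i$ meets
$u_i$ at $\alpha_i$.

The {\em knot} of the circuit is the union of the arcs $u_i\cup s_i$ with the
arcs of $K$ that cross the sectors $Q_i$.
\end{defi}

\begin{thm}\label{criterion}
Suppose there is a circuit whose knot is trivial and which contains sectors of
both signs. Then, for some $n<0$, the suspension of $\varphi$ contains the closed
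orbits of $L(0,n)$ other than $X$. Hence every link is a union of its nonsingular
interior closed orbits.
\end{thm}

\begin{proof}
Fix a fibre, and let $R_i$ be the square $[0,\epsilon]^2$ in $Q_i$. The map
$\varphi$ takes the left part $[0,\epsilon/\lambda]\times[0,\epsilon]$ of $R_i$ to
the bottom part $[0,\epsilon]\times[0,\epsilon/\lambda]$. Call the corresponding
flow box $X_i$.

The orbit of $\alpha_i$ leaves $R_i$ from its bottom edge and enters $R_{i+1}$ on
its left edge. Take $\epsilon=\epsilon_0\lambda^{-N}$, with $\epsilon_0$ generic
and $N$ large. The prongs cross transversally at $\alpha_i$. So a thin vertical
strip of $R_i$, to the right of the left part, follows this orbit and arrives as a
horizontal strip of $R_{i+1}$, above the bottom part. On the way it meets the
interior of no square. Consequently, for any integers $k_1,\dots,k_r\ge0$ there is
one closed orbit $\gamma$ that goes once round the circuit and passes $k_i$ times
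through $X_i$.

We first show that $\gamma$ is isotopic to the knot of the circuit. Its passage
through $Q_i$, from a point near $\alpha_{i-1}$ to a point near $\alpha_i$, lies
on an invariant cylinder $xy=\text{const}$. Let $W_i$ be the annulus in this
cylinder that lies both in the future of the hyperbola arc beginning alongside
$s_{i-1}$ and in the past of the hyperbola arc ending alongside $u_i$. For small
$\epsilon$, the annulus $W_i$ is close to the union of three pieces: the forward
images of $s_{i-1}$, the part of $\partial E$ in $Q_i$, and the backward images of
$u_i$. By Definition~\ref{circuit} the $W_i$ are embedded, and they meet only at
the points where $\gamma$ passes from one to the next.

In $W_i$, compare $\gamma$ with the arc that comes in beside $s_{i-1}$, runs
beside $K$, and goes out beside $u_i$. The two differ by twists about the core of
$W_i$. This core is a meridian, so it bounds a disc that crosses $K$ and is
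otherwise disjoint from the annuli. The twists can be undone across that disc.
Thus $\gamma$ is isotopic to the knot of the circuit, and is trivial.

Now fix $j$, and fix $k_i$ for $i\ne j$. The points that leave $R_j$, go once
round the circuit with these numbers of passages, and return to $R_j$ sweep out a
flow box $Y$. It joins a vertical strip of $R_j$ to a horizontal strip. It is
embedded, because it does not meet $R_j$ in between. So $X_j$ and $Y$ form a
suspended horseshoe with two strips.

A thickening of $R_j$ together with $X_j$ is a solid torus. The piece
$D^2\times I$ of the tubular neighbourhood of $K$ that is adjacent to $Q_j$ is a
2-handle attached along a longitude of this solid torus. Their union is a ball,
which $Y$ meets only in its ends.

The suspended horseshoe whose template is $L(0,n)$ has the same description. There
the 2-handle is a neighbourhood of a disc spanning the untwisted orbit $X$. The
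coordinates $x$, $y$ and time give a homeomorphism between the two balls. It
preserves orientation for sectors of one sign and reverses it for sectors of the
other, since the sign of a sector records the orientation of $(x,y)$.

In the complementary ball, $Y$ is a tube whose core is an unknotted arc, by the
first part of the proof. Such a tube is determined up to isotopy, relative to its
ends, by its twisting. So for a suitable $n$ the homeomorphism extends to $S^3$
and matches the two boxes $Y$. Our horseshoe therefore has template $L(0,n)$ or
$\tilde{L}(0,n)$, according to the sign of $Q_j$. Only the orbit $X$ is missing,
having been blown up into $\partial E$.

Let $Q$ be a sector of the circuit that gives $L$, and $Q'$ one that gives
$\tilde{L}$. Let $\gamma_k$ be the orbit with $k$ passages through the box of $Q'$
and none through the other boxes $X_i$. Seen from $Q'$, it is the orbit $X^kY$ of
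some $\tilde{L}(0,n')$, so its twist is $-n'-2k$. Seen from $Q$, it is the orbit
$Y$ of some $L(0,n)$, so its twist is $n$. Hence $n<0$ when $k$ is large.

By Ghrist's theorem $L(0,n)$ contains two disjoint copies of any link, and one of
them avoids $X$.
\end{proof}

We must also pass from $\varphi$ to other transverse flows. The next theorem is a
form of the isotopy stability of pseudo-Anosov orbits, due to Asimov and Franks
\cite{AF}, Hall \cite{H} and Boyland \cite{B}. We include a proof because we need
it for links and for connected sums.

\begin{thm}\label{forcing}
Let $J$ be a link of nonsingular interior closed orbits of the suspension of
$\varphi$. Let $K'$ be $K$, or any fibred link having $K$ as a connected summand.
Then every transverse flow for $K'$ has closed orbits forming a link isotopic to
$J$.
\end{thm}

\begin{proof}
The fibre $F'$ of $K'$ contains a copy of $F$ whose mapping torus is an exterior
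of $K$ in $S^3$. Represent the monodromy of $K'$ by a map $f_0$ that equals
$\varphi$ on this copy. Let $z_1,\dots,z_m$ be the points of $J$ in $F$, with
$f_0(z_i)=z_{\pi(i)}$, and let $N$ be the order of $\pi$.

A lift of $\varphi^N$ that fixes an interior point of the universal cover of $F$
fixes no other point and preserves no boundary line. Indeed, it would otherwise
preserve a flat geodesic segment. If a lift of $f_0^N$ fixed both a lift of $z_i$
and a point outside that lift of $F$, it would preserve the boundary line between
them. So each $z_i$ is alone in its Nielsen class for $f_0^N$.

Let $f_t$ be an isotopy from $f_0$ to the return map $f_1$ of the given flow.
Define $G_t\colon (F')^m\to(F')^m$ by $G_t(w)_{\pi(i)}=f_t(w_i)$. The point
$z=(z_i)$ is a hyperbolic fixed point of $G_0$, so it has index $\pm1$, and it is
alone in its Nielsen class. Let $\mathcal{C}$ be the Nielsen class of $(z,0)$ in
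the compact set $\{(w,t):G_t(w)=w\}$. If a point of $\mathcal{C}$ had $w_i=w_j$
with $i\neq j$, then $z_i$ and $z_j$ would be Nielsen equivalent for $f_0^N$.

So each point of $\mathcal{C}$ suspends to a link, whose type is locally constant
on $\mathcal{C}$. The subset on which the type is $J$ is open and closed, and has
index $\pm1$ at $t=0$. By homotopy invariance of the index, it is not empty at
$t=1$.
\end{proof}

\section{Knots in the Flow of an Alternating Link}

\begin{thm}\label{alt}
Let $K$ be a prime fibred alternating link other than a $(2,k)$ torus link. Then
its pseudo-Anosov flow has a circuit whose knot is trivial and which contains
sectors of both signs.
\end{thm}

We prepare for the proof with two lemmas. The first locates the prongs, and the
second chooses the circuit.

The factorization $h=h_+h_-$ divides $E$ into two products. They are separated by
the Seifert surface $F_0$ and a second fibre $F_1$, both identified with $F$. Up
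to isotopy the flow carries $F_0$ to $F_1$ by $h_-$, and $F_1$ to $F_0$ by $h_+$.

Give the interior of $F$ a complete hyperbolic metric of finite area. Replace the
co-cores of the bands, and the prongs in each of the two fibres, by geodesics. This
changes neither which prongs cross nor the order of the crossings along a prong.
A disc with a nonempty gap becomes an ideal polygon, with one side for each band
attached to it. Prongs cross these polygons as chords.

Fix a cusp $c$ of the universal cover. The other ideal points form a line. Order
it so that the geodesics from $c$ appear in the order given by the orientation of
$K$. Let $\tilde h_\pm$ be the lifts that fix the boundary line at $c$ pointwise,
and put $\tilde h=\tilde h_+\tilde h_-$. We use two standard facts; see
\cite{CB,HKM}.

\begin{enumerate}
\item[(N1)] $\tilde h_-(\xi)\le\xi\le\tilde h_+(\xi)$ for every $\xi$ on the line,
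because of the handedness of the Dehn twists.
\item[(N2)] If $\tilde h$ has a fixed point on the line, the sectors at $c$ are
meridional. The fixed points are then the ends of the prongs at $c$, and none is a
cusp. Unstable prongs attract and stable prongs repel. The intervals between fixed
points correspond to the sectors, and $\tilde h(\xi)>\xi$ in the positive ones.
\end{enumerate}

A {\em string} of a column $e$ is an arc of $K\cap\partial F_e$ that runs from the
end of one nonempty gap to the beginning of the next, through bands and empty gaps.

\begin{lem}\label{prongs}
Each string determines a meridional sector with the sign of its column. Distinct
strings determine distinct sectors, in the same order along $K$.

For a nonempty gap $Z$, let $A(Z)$ be the prong at $p(Z)$ belonging to the string
that ends there. Let $B(Z)$ be the prong at $q(Z)$ belonging to the string that
begins there. For a positive column $A(Z)$ is unstable and $B(Z)$ is stable; for a
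negative column it is the reverse. Moreover:
\begin{enumerate}
\item[(a)] In $F_0$, the prong $A(Z)$ leaves the disc through $Z^+$.
\item[(b)] In $F_1$, the prong $B(Z)$ leaves the disc through $Z^-$.
\item[(c)] In $F_0$, the prong $B(Z)$ leaves the disc through a band that is
neither $Z^+$ nor attached along $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Reversing time replaces $h$ by $h_-^{-1}h_+^{-1}$. This keeps the roles of $F_0$
and $F_1$, and exchanges positive with negative and stable with unstable. So we
may assume that the column $e$ is positive.

Lift the string to a boundary line $\ell$ of a lift of $F_e$, and let $c$ be the
cusp containing it. Number the bands along $\ell$ so that the string passes
$\beta_1,\dots,\beta_r$. Let $\xi_j$ be the end of the co-core of $\beta_j$ that
is not on $\ell$.

The map $\tilde h_-$ fixes $\xi_1,\dots,\xi_r$, since these co-cores start at $c$
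and miss the support of $h_-$. The map $\tilde h_+$ fixes $\ell$ pointwise, and on
this lift of $F_e$ it agrees with a lift of $\rho_e$. The symmetry of $F_e$ takes
the co-core of $\beta_j$ to that of $\beta_{j+1}$, and the collar then drags both
ends one step back along $\partial F_e$. The two edges of a band are oppositely
oriented, so the far end is dragged in the direction in which $\ell$ runs. Hence
\begin{equation}\label{step}
\text{$\tilde h_+(\xi_j)$ equals $\xi_{j+1}$ or lies beyond the co-core of
$\beta_{j+1}$.}
\end{equation}

Let the string end at the gap $Z$, so that $\beta_{r+1}=Z^+$. The ideal points
beyond $Z^+$ form the interval $[\xi_{r+1},q(Z)]$. By (N1), $\tilde h_-$ maps
$[\xi_r,q(Z)]$ into itself. Since $\tilde h_+$ fixes $q(Z)$, it follows from
(\ref{step}) that
\[
\tilde h\,[\xi_r,q(Z)]\subset[\xi_{r+1},q(Z)].
\]
Thus $\tilde h$ has a fixed point, and (N2) applies.

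For $1\le j<r$ we have $\tilde h(\xi_j)\ge\xi_{j+1}$. Since no cusp is fixed,
$\tilde h$ has no fixed point in $[\xi_1,\xi_r]$. So this interval lies in one
positive sector, which we assign to the string. Its unstable prong ends at
$\lim\tilde h^n(\xi_r)$, which lies beyond $Z^+$. This proves (a).

The next band that $K$ meets is attached along $Z$, and the far end of its co-core
is at least $q(Z)$. So our sector ends before that co-core. This shows that the
sectors are distinct and in the stated order.

Apply the same argument, with the order reversed, to the inverse monodromy
$h_+^{-1}h_-^{-1}$ of $F_1$. It shows that $[\xi_1,\xi_r]$ lies in a sector of
$F_1$ whose stable prong behaves as in (b). This is the same sector as before,
because the map $\tilde h_-$ from $F_0$ to $F_1$ fixes $\xi_1$.

For (c), let the string begin at the gap $Z$. By (b), the end of $B(Z)$ in $F_1$
lies between $p(Z)$ and $\xi_1$. Its end in $F_0$ is obtained by applying
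$\tilde h_-^{-1}$. This map fixes $\xi_1$ and decreases no point, so that end also
lies between $p(Z)$ and $\xi_1$. The points beyond the bands attached along $Z$
are less than $p(Z)$, and those beyond $Z^+$ are greater than $\xi_1$.
\end{proof}

\begin{lem}\label{routes}
Let $g$ and $f$ be linked columns with common disc $D$. There are gaps $G,G'$ of
$g$ and $H,H'$ of $f$ on $D$, an arc of $\partial F_g$ from $q(G)$ to $p(G')$, and
an arc of $\partial F_f$ from $q(H)$ to $p(H')$, both running in the direction of
$K$, such that:
\begin{enumerate}
\item[(i)] each arc passes along each band at most once;
\item[(ii)] $G$ interleaves $H$, and $G'$ interleaves $H'$;
\item[(iii)] no gap traversed by either arc contains a band of the other column.
\end{enumerate}
\end{lem}

\begin{proof}
Ignore all other columns. Around $D$ the bands form blocks
$a_1,b_1,\dots,a_m,b_m$, with $m\geq2$, where the $a_t$ belong to $g$ and the
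$b_t$ to $f$. Let $\Gamma_t$ be the gap of $g$ containing $b_t$, and $\Phi_t$ the
gap of $f$ containing $a_t$. Then $\Gamma_t$ interleaves $\Phi_t$ and $\Phi_{t+1}$.

An arc of $\partial F_g$ or $\partial F_f$ passes consecutive bands and changes
disc at each one. So an arc that starts on $D$ at the beginning of a block with an
even number of bands returns to $D$ at the end of it. The same holds for two
consecutive odd blocks of one column, and then the gap between them is traversed
on the other disc. Arcs of these two kinds satisfy (i) and (iii).

Suppose some block is even. By symmetry let it be $a_t$, and take
$(G,G')=(\Gamma_{t-1},\Gamma_t)$. For $(H,H')$ take $(\Phi_t,\Phi_{t+1})$ if $b_t$
is even. Otherwise take $(\Phi_{t-1},\Phi_t)$ if $b_{t-1}$ is even, and
$(\Phi_{t-1},\Phi_{t+1})$ if both are odd.

If all blocks are odd, take $(G,G')=(\Gamma_{t-1},\Gamma_{t+1})$ and
$(H,H')=(\Phi_t,\Phi_{t+2})$. In every case (ii) holds.
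\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
There are at least two columns, so some disc $D$ carries at least two. If no two
of its columns were linked, one of them would have all its bands consecutive
around $D$, and the diagram would be composite. So $D$ carries linked columns $g$
and $f$. They have opposite signs; let $g$ be the positive one.

Take the arcs of Lemma~\ref{routes}, and call them the {\em routes}. Each consists
of strings joined by chords across nonempty gaps. Our sectors are those of the
strings of the $g$-route in order, followed by those of the $f$-route in reverse
order. They are distinct, and both signs occur. The points $\alpha_i$ are:
\begin{itemize}
\item $A(Z)\cap B(Z)$ in $F_0$, for each nonempty gap $Z$ traversed by a route;
\item $A(G')\cap A(H')$ in $F_0$;
\item $B(G)\cap B(H)$ in $F_1$.
\end{itemize}
In each case the two prongs are chords of one polygon with alternating ends, so
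they do cross. This follows from Lemma~\ref{prongs}(a) and (c) in the first case,
and from (a), (b) and Lemma~\ref{routes}(ii) in the other two.

\medskip
\noindent{\em The segments in $F_0$.}
For a nonempty gap $Z$, let $\Delta(Z)$ be the part of the polygon whose sides are
$Z^+$, the bands attached along $Z$, and one diagonal. By Lemma~\ref{prongs}(a),
the two segments leading to $A(Z)\cap B(Z)$ lie in the interior of $\Delta(Z)$.

Different gaps of one column give regions with disjoint interiors. By
Lemma~\ref{routes}(iii), so do a traversed gap of $g$ and a traversed gap of $f$.
By the same condition, the chords $A(G')$ and $A(H')$ neither start at a corner
strictly between the ends of the diagonal of a traversed $\Delta(Z)$, nor leave
through one of its bands. So they miss its interior.

Thus the segments in $F_0$ meet only at the points $\alpha_i$. The two segments in
$F_1$ also meet only at their common end. After a full period a stable segment
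becomes a proper initial segment of itself. So Definition~\ref{circuit} remains to
be checked only for the half periods between $F_0$ and $F_1$.

\medskip
\noindent{\em From $F_1$ to $F_0$.}
The stable segment in $F_1$ is the part of $B(G)$ cut off by $B(H)$. Let $\sigma$
be its image in $F_0$. We claim that $\sigma$ lies in $\Delta(G)$.

Work at the cusp $q(G)$, with the notation of Lemma~\ref{prongs} for the string
that begins there. Thus $\beta_0=G^-$ and $\beta_1=G^+$, and the diagonal of
$\Delta(G)$ joins $p(G)$ to $\xi_1$. Since $G$ and $H$ interleave, one end of
$B(H)$ in $F_1$ is at most $p(G)$, and the other is at least $\xi_0$. The map
$\tilde h_+$ fixes $p(G)$, and $\tilde h_+(\xi_0)\ge\xi_1$ by (\ref{step}). So the
image of $B(H)$ lies on the same side of the diagonal as $q(G)$. By
Lemma~\ref{prongs}(c), the prong $B(G)$ in $F_0$ runs through $\Delta(G)$ to that
diagonal and crosses it. It must meet the image of $B(H)$ before it does so, and
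the claim follows.

Two kinds of unstable segment in $F_0$ can enter $\Delta(G)$. The first lies in
$\Delta(Z)$ for a traversed gap $Z$ of $f$ contained in $G$. The chord $B(G)$
misses the interior of such a region, by Lemma~\ref{prongs}(c).

The second occurs only when $G'=G$. It is the part of $A(G)$ between $p(G)$ and
$A(H')$. Now $A(H')$ and $B(G)$ are both stable, so they are disjoint. The chord
$A(H')$ separates $p(G)$ from $G^+$, and $B(G)$ starts on the side of $G^+$. This
is so even if the two prongs start at the same corner, because the sectors are in
the same order as their strings. Hence $\sigma$ misses this segment too.

\medskip
\noindent{\em From $F_0$ to $F_1$.}
We need the image in $F_0$, under the backward flow, of the unstable segment in
$F_1$ to miss the stable segments in $F_0$. This is the preceding case with time
reversed and the roles of $g$ and $f$ exchanged. So we have a circuit.

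\medskip
\noindent{\em The knot of the circuit.}
In each fibre, the arcs $u_i\cup s_i$ are disjoint, and are homotopic to disjoint
chords of the discs. They are therefore isotopic to those chords. Since the
sectors are in the same order as the strings, the knot $\kappa$ of the circuit is
isotopic to the union of four arcs: the two routes in $F_0$, a chord of $D$ in
$F_0$ from $p(G')$ to $p(H')$, and a chord of $D$ in $F_1$ from $q(G)$ to $q(H)$.

The sides of $D$ at positive bands are fixed by $h_-$, so they sweep out
rectangles from $F_0$ to $F_1$. The sides at negative bands are fixed by $h_+$, so
they sweep out rectangles from $F_1$ to $F_0$. Extend the fibres to $K$. These
rectangles and the two copies of $D$ then form a sphere $S$, the sphere of the
Murasugi sum along $D$. It meets $F_0$ in $D$, with the positive bands at $D$ on
one side of it and the negative bands on the other.

Push each route off $D$ to its own side of $S$. Then $\kappa$ meets $S$ in just
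the two chords. So $\kappa$ is the connected sum of two knots, each obtained by
closing one route with a chord of $D$. By Lemma~\ref{routes}(i), a route passes
each crossing of the diagram at most once, so its projection is a simple arc. The
closing chord lies entirely above or entirely below the plane of the diagram. Both
knots are therefore trivial, and so is $\kappa$.
\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $K$ is not a connected sum of $(2,k)$ torus links. By (A1) and (A2) it has
a prime summand that is fibred, alternating and hyperbolic. By Theorems~\ref{alt}
and~\ref{criterion}, the pseudo-Anosov flow of this summand contains every link.
By Theorem~\ref{forcing}, so does every transverse flow for $K$.

Suppose instead that $K$ is such a sum. Its monodromy is a product of maps
$\rho_e$ with disjoint supports. Choose each $\rho_e$ to rotate the circles of its
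collar, and suspend. A closed orbit of this flow is a meridian, or a Seifert fibre
in the exterior of a $(2,k)$ torus link, or a curve on a torus parallel to the
boundary of such an exterior. None of these is a hyperbolic knot, so the
figure-eight knot does not occur.
\end{proof}

Theorems~\ref{criterion} and~\ref{forcing} make no use of a diagram, and may apply
to other links. Meridional sectors exist exactly when the fractional Dehn twist
coefficient of the monodromy vanishes at some boundary component. We do not know
whether every hyperbolic fibred knot with vanishing coefficient is universally
fibred.

\end{document}
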